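\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\wB}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_{w}}
\newcommand{\wb}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]_{w}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}

\title{A weight-dependent multinomial theorem with complex exponents}
\author{Claude}
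\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"ustner, Schlosser and Yoo expanded $(x+y)^n$, for every integer $n$, when $x$ and $y$ commute up to general weights. We extend their theorem to any number of variables and to every complex exponent. For integer exponents the coefficients count weighted lattice paths. For complex exponents they are iterated fractional sums, and arbitrary nonzero complex weights are allowed. When the weights are rational, trigonometric or elliptic functions, we ask for which exponents the coefficients are functions of the same kind. Either all exponents have this property, or only finitely many do modulo integers and periods, and we give an exact criterion. In particular, there is no general expansion with coefficients algebraic in the weights for any non-integer exponent. For Schlosser's elliptic-commuting variables we obtain a product formula for all complex exponents, unless the base is a torsion point, in which case we determine all possible exponents.
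\end{abstract}

\maketitle

\section{Introduction}

K\"ustner, Schlosser and Yoo \cite{KSY} worked with invertible variables $x,y$ and commuting invertible weights $w(s,t)$, $s,t\in\Z$, subject to
\begin{equation}\label{eq:ksy}
yx=w(1,1)xy,\qquad xw(s,t)=w(s+1,t)x,\qquad yw(s,t)=w(s,t+1)y.
\end{equation}
Define $W(s,t)$ by $W(s,0)=1$ and $W(s,t)=W(s,t-1)w(s,t)$. Their binomial coefficients are determined by $\wb n0=\wb nn=1$ for $n\in\Z$, together with
\[
\wB{n+1}k=\wB nk+\wB n{k-1}W(k,n+1-k),\qquad (n+1,k)\ne(0,0).
\]
For $n<0$ one can expand $(x+y)^n$ in ascending powers of $x$ or of $y$. Reading the coefficient of $x^ky^{n-k}$ from the first expansion if $k\ge0$, and from the second if $k<0$, they obtained the following result.

\begin{theorem}[\cite{KSY}]\label{thm:ksy}
For all $n,k\in\Z$,
\[
[x^ky^{n-k}](x+y)^n=\wB nk.
\]
\end{theorem}

The case $w=1$ goes back to Loeb \cite{L}, the case $w=q$ to Formichella and Straub \cite{FS}, and the case $n\ge0$ to Schlosser \cite{S1}. More recently, Schlosser \cite{S2} expanded $(x_1+\dots+x_r)^n$ for a particular system of elliptic weights and $n\ge0$; see Proposition~\ref{prop:schl} below.

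Newton's binomial series allows any complex exponent. For weighted variables, the corresponding problem is to find series $L^\alpha$, $\alpha\in\C$, with
\[
L^1=x_1+\dots+x_r\qquad\text{and}\qquad L^\alpha L^\beta=L^{\alpha+\beta}.
\]
There is in general no formula in which $n$ could simply be replaced by $\alpha$. Already $\wb n1=W(1,0)+\dots+W(1,n-1)$ is a sum of $n$ unrelated terms.

We first extend Theorem~\ref{thm:ksy} and its lattice path model to $r$ variables (Theorem~\ref{thm:int}). We then show that arbitrary nonzero complex weights can be interpolated by functions of moderate growth, and that each such interpolation determines a unique system of complex powers of moderate growth (Theorem~\ref{thm:newton}). Our main result, Theorem~\ref{thm:main}, concerns weights that are rational, trigonometric or elliptic functions. It says that the powers $L^\alpha$ exist over the field of the weights either for all $\alpha\in\C$ or for finitely many $\alpha$ modulo integers and periods, and it decides between the two cases in terms of the positive integer powers. The weights attached to symmetric functions show that $n\in\Z$ is the exact range in which the coefficients can be Laurent polynomials in general weights (Corollary~\ref{cor:sym}). Finally, for Schlosser's elliptic weights we give the complex powers in closed form and settle the torsion case (Theorem~\ref{thm:ell}).

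Several ideas come from earlier work. Sums with a complex number of terms were studied by N\"orlund \cite{N} and by M\"uller and Schleicher \cite{MS}. Taking powers of an operator by conjugating it to a pure shift is the dressing method of integrable systems \cite{UT}. Our singular classes are a variant of van Hoeij's finite singularities \cite{vH}. Moving singularities by means of a second, commuting equation is the method of Sch\"afke and Singer \cite{SS}, who proved that consistent systems with rational coefficients, for two independent shifts or dilations, reduce to constant ones. Their theorem is the closest precedent for the rational and trigonometric non-torsion cases of Theorem~\ref{thm:main}. For translations of an elliptic curve such a reduction fails, by an example of Hardouin and Roques reported in \cite{AB}. Formal elliptic difference operators of complex order were constructed by Rains \cite[Section~4]{Ra}. For Schlosser's weights, the law $L^\alpha L^\beta=L^{\alpha+\beta}$ amounts to the Frenkel--Turaev summation if $r=2$ and to Rosengren's summation \cite{Ro} in general. The analytic continuation of these convolutions is noted in \cite{KSY,S1,S2}, and we claim no new summation formula.

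\section{Weight-dependent commutation relations in several variables}

\subsection{Weight algebras}
Throughout, $r\ge2$. We write $\eps_i$ for the unit vectors and $|k|$ for the sum of the entries of an integer vector $k$. Thus $|k|$ may be negative.

\begin{definition}\label{def:alg}
Let $R$ be a commutative unital $\C$-algebra. A \emph{weight algebra} over $R$ is an associative $\C$-algebra containing $R$ and invertible elements $x_1,\dots,x_r$ such that
\[
x_iRx_i^{-1}=R,\qquad x_jx_i\in R^\times x_ix_j,
\]
and the monomials $x^k=x_1^{k_1}\cdots x_r^{k_r}$, $k\in\Z^r$, form a basis as a left $R$-module. Its \emph{big weights} $W_i(k)\in R^\times$ are defined by
\begin{equation}\label{eq:W}
x^{k-\eps_i}x_i=W_i(k)x^k.
\end{equation}
We put $L=x_1+\dots+x_r$.
\end{definition}

One always has $W_r=1$. The algebra \eqref{eq:ksy} is the case $r=2$, with $R$ the ring of Laurent polynomials in the $w(s,t)$ and $W_1=W$.

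Read a word in the letters $x_i^{\pm1}$ as a lattice path from the origin with steps $\pm\eps_i$. Give the step $k-\eps_i\to k$ the weight $W_i(k)$, and the reverse step the weight $W_i(k)^{-1}$. By \eqref{eq:W} and induction, a word whose path ends at $k$ equals the product of the weights of its steps times $x^k$.

\subsection{Multinomial coefficients with integer values}
An \emph{$i$-hook} is a step $\eps_j$, $j\ne i$, followed by the step $-\eps_i$. A \emph{hybrid lattice path} starts at the origin and is of one of the following types.
\begin{itemize}
\item Type $0$: all steps belong to $\{\eps_1,\dots,\eps_r\}$.
\item Type $i$, $1\le i\le r$: the path is a sequence of single steps $-\eps_i$ and $i$-hooks, beginning with a single step.
\end{itemize}
Its weight is the product of the weights of its steps, with an extra factor $-1$ for each hook. For $k\in\Z^r$ and $n=|k|$, let $\wb nk$ be the total weight of the finitely many hybrid lattice paths ending at $k$. For $r=2$ this is the model of \cite{KSY}.

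For each $i$, the power $L^n$ has a unique expansion in which only $x_i$ may carry negative exponents. If $n<0$, no monomial occurs in two of these $r$ expansions. We let $[x^k]L^n$ be the coefficient of $x^k$ in the expansion where it occurs, and $0$ if there is none.

\begin{theorem}\label{thm:int}
In any weight algebra, for all $k\in\Z^r$ and $n=|k|$,
\[
[x^k](x_1+\dots+x_r)^n=\wB nk.
\]
If $k\ne0$, then moreover $\wb nk=\sum_{i=1}^r\wb{n-1}{k-\eps_i}W_i(k)$.
\end{theorem}

\begin{proof}
For $n\ge0$, the words in $L^n$ are the paths of type $0$ with $n$ steps. The $i$th expansion of $L^{-1}$ is
\[
x_i^{-1}\sum_{m\ge0}\Big(-\sum_{j\ne i}x_jx_i^{-1}\Big)^m.
\]
For $n<0$, the product of $-n$ copies of this series lists, with the right signs, the paths of type $i$ with $-n$ single steps. These are exactly the paths of type $i$ whose endpoint satisfies $|k|=n$. This proves the first claim.

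Put $P_n=\sum_{|k|=n}\wb nk x^k$. This is $L^n$ if $n\ge0$, and the sum of the $r$ expansions of $L^n$ if $n<0$. Hence $P_{n-1}L=P_n$ for $n\neq0$, while $P_{-1}L=r$. Comparing coefficients gives the recursion.
\end{proof}

\section{Complex exponents}

\subsection{Newton families}
Any one of the variables can carry the complex exponent. After relabelling, we take it to be $y=x_r$. We put $d=r-1$ and write $x^k=x_1^{k_1}\cdots x_d^{k_d}$ for $k\in\Z^d$.

An \emph{extended weight algebra} is defined as in Definition~\ref{def:alg}, except that it contains invertible elements $y^\alpha$, $\alpha\in\C$, with
\[
y^1=y,\qquad y^\alpha y^\beta=y^{\alpha+\beta},\qquad y^\alpha Ry^{-\alpha}=R,\qquad y^\alpha x_i\in R^\times x_iy^\alpha,
\]
and has the basis $x^ky^\alpha$, $k\in\Z^d$, $\alpha\in\C$. Its big weights are given by $x^{k-\eps_i}y^\alpha x_i=W_i(k,\alpha)x^ky^\alpha$. A \emph{monic series of degree $\alpha$} is a formal sum $\sum_{k\in\N_0^d}c_kx^ky^{\alpha-|k|}$ with $c_k\in R$ and $c_0=1$. The monic series form a group, and $L$ is monic of degree $1$.

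\begin{definition}
A \emph{Newton family} consists of monic series
\begin{equation}\label{eq:newton}
L^\alpha=\sum_{k\in\N_0^d}\wB\alpha k x^ky^{\alpha-|k|},\qquad\alpha\in\C,
\end{equation}
with $L^1=L$ and $L^\alpha L^\beta=L^{\alpha+\beta}$. A single exponent $\alpha$ is \emph{admissible} if some monic series of degree $\alpha$ commutes with $L$.
\end{definition}

Admissibility is the least one can ask of an $\alpha$th power. The admissible exponents form a subgroup $H$ of $\C$ containing $\Z$.

For $\alpha\in\Z$ the coefficients in \eqref{eq:newton} are necessarily those of Theorem~\ref{thm:int}, with lower index $(k,\alpha-|k|)$. The group law is the weight-dependent Chu--Vandermonde convolution with complex upper indices. With $\wb\alpha k=0$ for $k\notin\N_0^d$, its case $\beta=1$ reads
\begin{equation}\label{eq:pascal}
\wB{\alpha+1}k=\wB\alpha k+\sum_{i=1}^d\wB\alpha{k-\eps_i}W_i(k,\alpha+1-|k|).
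\end{equation}

\subsection{Weights given by functions}
Let $K$ be a unital $\C$-algebra of meromorphic functions of $t\in\C$, closed under all translations. Let $R$ consist of all $f(s,t)$, $s\in\Z^d$, with $f(s,\cdot)\in K$ for every $s$. Adjoin commuting invertible symbols $S_1,\dots,S_d$ and $y^\alpha$ with
\[
S_if(s,t)=f(s+\eps_i,t)S_i,\qquad y^\alpha f(s,t)=f(s,t+\alpha)y^\alpha.
\]
For arbitrary \emph{step weights} $F_1,\dots,F_d\in R^\times$, the elements $x_i=F_iS_i$ make this skew group ring an extended weight algebra. We say that we work \emph{over $K$}. Note that $x^k=\phi_kS^k$ with $\phi_k\in R^\times$.

Suppose that the weights of some weight algebra have been specialized to nonzero complex numbers. Step weights \emph{interpolate} these numbers if $F_i(s,l)=W_i(s+\eps_i,l)$ for all $s\in\Z^d$ and $l\in\Z$. In that case $\phi_k(0,0)$ is the weight of the path of the word $x^k$, which is $1$. Hence evaluation at $(s,t)=(0,0)$ returns the given big weights, and with them the given multinomial coefficients.

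It is convenient to turn series into matrices. Let $U(K)$ be the group of matrices $B=(B_{s,s'})_{s,s'\in\Z^d}$ over $K$ that are \emph{unitriangular}: $B_{s,s}=1$, and $B_{s,s'}=0$ unless $s'-s\in\N_0^d$. We call $|s'-s|$ the \emph{level} of the entry. To a monic series $\sum_kp_kS^ky^{\alpha-|k|}$ we attach the matrix
\[
B_{s,s+k}(t)=p_k(s,t-|s|).
\]
For each $\alpha$ this is a bijection onto $U(K)$. The product of this series with a series whose matrix is $B'$ has the matrix $B(t)B'(t+\alpha)$. In the matrix $A$ of $L$, the only nonzero entries off the diagonal are
\[
A_{s,s+\eps_i}(t)=F_i(s,t-|s|),
\]
and for $n\ge0$ the matrix of $L^n$ is
\[
A_n(t)=A(t)A(t+1)\cdots A(t+n-1).
\]
Thus $\alpha$ is admissible if and only if some $B\in U(K)$ satisfies
\begin{equation}\label{eq:comm}
A(t)B(t+1)=B(t)A(t+\alpha),
\end{equation}
and a Newton family is a family $B_\alpha\in U(K)$ with
\begin{equation}\label{eq:cocycle}
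B_1=A,\qquad B_{\alpha+\beta}(t)=B_\alpha(t)B_\beta(t+\alpha).
\end{equation}
We call the family \emph{meromorphic} if its entries are meromorphic in $(\alpha,t)\in\C^2$.

\begin{lemma}\label{lem:dress}
\begin{enumerate}
\item Let $G$ and $D$ be unitriangular, $G$ meromorphic and $D$ constant, with $G(t+1)=DG(t)A(t)$. Put $D^{\alpha}=\exp(\alpha\log D)$. Then
\[
B_\alpha(t)=G(t)^{-1}D^{-\alpha}G(t+\alpha)
\]
satisfies \eqref{eq:cocycle} and is meromorphic in $(\alpha,t)$.
\item If every $1$-periodic element of $K$ is constant, there is at most one meromorphic Newton family over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by substitution, the entries of $D^\alpha$ being polynomials in $\alpha$. For (2), suppose that two families differ at $\alpha=1/m$. Let $\delta\ne0$ be an entry of least level in the difference. Comparing the same entry in the $m$th powers gives $\sum_{j=0}^{m-1}\delta(t+j/m)=0$. Hence $\delta(t+1)=\delta(t)$, so $\delta$ is constant and $m\delta=0$, a contradiction. The families therefore agree for all rational $\alpha$, and so for all $\alpha$ by the identity theorem.
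\end{proof}

\subsection{The multinomial theorem for arbitrary weights}
Call a meromorphic function on $\C$ \emph{tame} if it is holomorphic in some right half-plane and grows at most polynomially as $t\to\infty$ in each vertical strip of finite width. The tame functions form a translation invariant algebra $\mathcal T$. It contains all rational functions, and $q^t$ for $q>0$.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item For $f\in\mathcal T$, the equation $g(t+1)-g(t)=f(t)$ has a solution $g\in\mathcal T$, unique up to an additive constant. If $f$ is entire, so is $g$.
\item For any complex numbers $c_n$, $n\in\Z$, there is an entire function $f$, bounded on each vertical strip, with $f(n)=c_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi$ be a primitive of $f$ in a right half-plane. Following N\"orlund \cite{N}, for large $\re t$ put
\[
g(t)=\frac\pi2\int_{-\infty}^\infty\frac{\Phi(t-\frac12+\ii v)}{\cosh^2\pi v}\,dv.
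\]
This function is holomorphic and has polynomial growth in vertical strips. The residue theorem for $\pi^2\Phi(t+z)/\sin^2\pi z$ on $|\re z|\le\frac12$ gives $g(t+1)-g(t)=\Phi'(t)=f(t)$. This equation continues $g$ to a tame function, which is entire if $f$ is.

A $1$-periodic tame function is entire. As a function of $z=e^{2\pi\ii t}\in\C^\times$ it grows at most like a power of $\big|\log|z|\big|$ at $0$ and $\infty$, so it is constant.

(2) Order the integers as $0\prec1\prec-1\prec2\prec\cdots$. Put $f_0=c_0$ and, successively,
\[
f_n(t)=\gamma_ne^{\lambda_n(t-n)}\prod_{m\prec n}(e^t-e^m).
\]
First choose $\gamma_n$ so that $\sum_{m\preceq n}f_m(n)=c_n$. Then choose $\lambda_n$ real, of the same sign as $n$, and so large in modulus that $|f_n(t)|\le2^{-|n|}$ for $|\re t|\le|n|-1$. The sum $f=\sum_nf_n$ has the required properties.
\end{proof}

For entire $f\in\mathcal T$ and $g$ as in (1), we define the \emph{fractional sum}
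\[
\sum_{\nu=0}^{\alpha-1}f(\nu)=g(\alpha)-g(0),\qquad\alpha\in\C.
\]

\begin{theorem}\label{thm:newton}
\begin{enumerate}
\item For any step weights over $\mathcal T$ there is exactly one meromorphic Newton family over $\mathcal T$,
\[
(x_1+\dots+x_d+y)^\alpha=\sum_{k\in\N_0^d}\wB\alpha kx^ky^{\alpha-|k|},\qquad\alpha\in\C.
\]
\item Every system of nonzero complex weights is interpolated by entire, zero-free step weights over $\mathcal T$. For any such interpolation the coefficients, evaluated at $(s,t)=(0,0)$, are entire tame functions of $\alpha$. They equal the weighted path counts of Theorem~\ref{thm:int} when $\alpha\in\Z$, and for $k\ne0$ they are given recursively by
\begin{equation}\label{eq:fracsum}
\wB\alpha k=\sum_{i=1}^d\sum_{\nu=0}^{\alpha-1}\wB\nu{k-\eps_i}F_i(k-\eps_i,\nu+1-|k|).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Entry by entry, the equation $G(t+1)=G(t)A(t)$ reads
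\[
G_{s,s'}(t+1)-G_{s,s'}(t)=\sum_{i=1}^dG_{s,s'-\eps_i}(t)A_{s'-\eps_i,s'}(t).
\]
By Lemma~\ref{lem:tame}(1) and induction on the level, it has a solution $G\in U(\mathcal T)$, which is entire if $A$ is. Lemma~\ref{lem:dress} with $D=\one$ now proves (1).

For (2), apply Lemma~\ref{lem:tame}(2), for each $i$ and $s$, to logarithms of the numbers $W_i(s+\eps_i,l)$, $l\in\Z$, and take $F_i(s,\cdot)=e^f$. The value of $\wb\alpha k$ at the origin is the $(0,k)$ entry of $G(0)^{-1}G(\alpha)$, so it is entire and tame. It vanishes at $\alpha=0$ if $k\ne0$. The value of $W_i(k,\nu)$ at the origin is $F_i(k-\eps_i,\nu)$, so \eqref{eq:pascal} gives \eqref{eq:fracsum}.
\end{proof}

The result depends on the interpolation, just as $q^\alpha$ depends on a choice of $\log q$.

\begin{example}
Let $d=1$. The step weight $1$ gives Newton's coefficients $\binom\alpha k$. The step weight $q^t$, with $0<q\ne1$, gives $\prod_{j=1}^k(1-q^{\alpha+1-j})/(1-q^j)$. Indeed, these functions are tame, satisfy \eqref{eq:pascal}, and have the right values at $\alpha=0$.
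\end{example}

\section{Rational, trigonometric and elliptic weights}

\subsection{The admissible exponents}
We now ask when the coefficients are functions of the same kind as the weights. Let $K$ be one of the following fields, with period group $\Omega$:
\begin{itemize}
\item[(R)] $K=\C(t)$ and $\Omega=\{0\}$;
\item[(T)] $K=\C(e^{2\pi\ii t/\omega_1})$ and $\Omega=\Z\omega_1$;
\item[(E)] $K$ is the field of elliptic functions for a lattice $\Omega=\Z\omega_1+\Z\omega_2$.
\end{itemize}
Put $\Lambda=\Z+\Omega$. Since $y^\omega$ is central for $\omega\in\Omega$, the group $H$ of exponents admissible over $K$ contains $\Lambda$. We speak of the \emph{torsion case} if $\Z\cap\Omega=N\Z$ with $N\ge1$, and of the \emph{non-torsion case} if $\Z\cap\Omega=\{0\}$.

\begin{theorem}\label{thm:main}
For any number of variables and any step weights over $K$, the following are equivalent.
\begin{itemize}
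\item[(a)] There is a meromorphic Newton family over $K$.
\item[(b)] Infinitely many exponents modulo $\Lambda$ are admissible over $K$.
\item[(c)] In the non-torsion case: for all $s$ and $k$, the number of poles modulo $\Omega$ of $t\mapsto\wb nk(s,t)$ is bounded for $n\in\N_0$. In the torsion case: the matrix $A_N$ of $L^N$ is conjugate in $U(K)$ to a constant matrix.
\end{itemize}
In the non-torsion case the family in \textup{(a)} is unique.
\end{theorem}

Poles are counted without multiplicity. Clearly (a) implies (b). Uniqueness follows from Lemma~\ref{lem:dress}(2), since a nonconstant element of $K$ takes each value only finitely often modulo $\Omega$. It remains to prove (b)$\Rightarrow$(c)$\Rightarrow$(a).

\subsection{The non-torsion case}
Fix a finite box $I\subset\Z^d$, that is, a product of intervals. Restricting unitriangular matrices to $I\times I$ respects products, and in this subsection all matrices are so restricted. A unitriangular matrix is \emph{regular} at $c$ if its entries are holomorphic at $c$. Such matrices form a group.

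For $c\in\C$ the points $c+j$, $j\in\Z$, are distinct modulo $\Omega$. Hence there is $J_c\ge1$, which we choose to depend only on $c+\Omega$, such that $A$ is regular at $c+j$ whenever $|j|\ge J_c$. Whether
\begin{equation}\label{eq:long}
A_{J+J'}(t-J)=A(t-J)\cdots A(t+J'-1),\qquad J,J'\ge J_c,
\end{equation}
is regular at $c$ does not depend on $J$ and $J'$, and depends only on the class $c+\Lambda$. If it is not regular, we call this class \emph{singular}. Each singular class contains a pole of $A$, so the set $\Sigma_I\subset\C/\Lambda$ of singular classes is finite.

\begin{lemma}\label{lem:sing}
\begin{enumerate}
\item If $\Sigma_I\ne\emptyset$, then $H/\Lambda$ is finite and its order divides the cardinality of $\Sigma_I$.
\item Condition \textup{(c)} holds if and only if $\Sigma_I=\emptyset$ for every box $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha\in H$. Iterating \eqref{eq:comm} gives
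\[
A_{2J}(t+\alpha-J)=B(t-J)^{-1}A_{2J}(t-J)B(t+J).
\]
For large $J$ the outer factors on the right are regular at $c$. So the class of $c$ is singular if and only if that of $c+\alpha$ is. Thus $\Sigma_I$ is a union of cosets of $H/\Lambda$.

(2) Up to a shift and the factor $\phi_k$, neither of which depends on $n$, the functions in (c) are the entries of $A_n$. If the class of $c$ is singular, then by \eqref{eq:long} the matrix $A_n$ has a pole at $c-J$ for all $J$ with $J_c\le J\le n-J_c$. One of its finitely many entries then violates (c).

Conversely, let $\Sigma_I=\emptyset$. Modulo $\Omega$, every pole of $A_n$ has the form $c-J$, where $0\le J<n$ and $c$ is one of the finitely many poles of $A$. By \eqref{eq:long} we must have $J<J_c$ or $n-J<J_c$. This leaves at most $2J_c$ values of $J$ for each $c$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $\mathcal O$ and $h$ be one of the following, where $z=e^{2\pi\ii t/\omega_1}$:
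\begin{itemize}
\item[(R)] $\mathcal O=\C[t]$ and $h=1$;
\item[(T)] $\mathcal O=\C[z,z^{-1}]$ and $h=1$;
\item[(E)] $\mathcal O$ is the algebra of entire $\omega_1$-periodic functions and $h=\omega_2$.
\end{itemize}
For each unitriangular $X$ over $\mathcal O$ there is a unitriangular $Y$ over $\mathcal O$ such that $Y(t+h)X(t)Y(t)^{-1}$ is constant.
\end{lemma}

\begin{proof}
Every $f\in\mathcal O$ is a constant plus $g(t+h)-g(t)$ for some $g\in\mathcal O$. In case (R) this is clear. In the other cases, divide the coefficient of $z^m$, $m\neq0$, in the Laurent series of $f$ by $\rho^m-1$, where $\rho=e^{2\pi\ii h/\omega_1}$. In case (T) these divisors are nonzero because there is no torsion. In case (E) they are bounded away from zero because $|\rho|\ne1$.

If $Y-\one$ has nonzero entries only at level $j$, the transformation leaves the lower levels of $X$ unchanged and adds $Y(t+h)-Y(t)$ at level $j$. So the finitely many levels can be made constant one after another.
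\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the non-torsion case]
Lemma~\ref{lem:sing} shows that (b) implies (c). Assume (c), so that there are no singular classes. It is enough to construct a meromorphic solution of \eqref{eq:cocycle} over $K$ on each box. Indeed, the proof of Lemma~\ref{lem:dress}(2) applies to boxes, so these solutions are compatible under restriction and combine to a Newton family.

\emph{Step 1: local data.} For $c\in\C$ put
\[
\Phi_c(t)=A(t-J_c)\cdots A(t-1).
\]
Increasing $J_c$ multiplies $\Phi_c$ on the left by a matrix regular at $c$. If the class of $c$ contains no pole of $A$, then $\Phi_c$ is regular at $c$. Now let $c=c_0+j$, where $c_0$ is a pole of $A$ and $j\in\Z$. If $j\le-J_{c_0}$, all factors of $\Phi_c$ are regular at $c$. If $j\ge J_{c_0}$, then $\Phi_c$ is regular at $c$ because the class of $c_0$ is not singular. Hence $\Phi_c$ is regular at $c$ for all but finitely many $c$ modulo $\Omega$.

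\emph{Step 2: a global matrix.} Call a meromorphic unitriangular matrix $G$ \emph{adapted} if $G\Phi_c^{-1}$ is regular at $c$ for every $c\in\C$. Once the entries of lower level are chosen, this condition prescribes the principal part of $G_{s,s'}$ at each point. By induction, these principal parts vanish outside the exceptional points of Step~1. In cases (R) and (T), partial fractions in $t$ or $z$ therefore give an adapted $G$ over $K$. In case (E), the Mittag-Leffler theorem on $\C/\Z\omega_1\cong\C^\times$ gives an adapted $G$ with period $\omega_1$.

If $G_1$ and $G_2$ are adapted, then $G_1G_2^{-1}$ is entire. If $G$ is adapted, so are $G(t+\omega)$ for $\omega\in\Omega$, and $YG$ for entire unitriangular $Y$. So is $G(t+1)A(t)^{-1}$, because $\Phi_{c+1}(t+1)$ and $\Phi_c(t)A(t)$ differ by a left factor regular at $c$. Consequently
\begin{equation}\label{eq:D}
G(t+1)=D(t)G(t)A(t)\qquad\text{with $D$ entire.}
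\end{equation}

\emph{Step 3: making $D$ constant.} In cases (R) and (T), the entries of $D$ are entire elements of $K$, so they lie in $\mathcal O$. By Lemma~\ref{lem:const}, replacing $G$ by a suitable $YG$ makes $D$ constant. Lemma~\ref{lem:dress}(1) then gives a solution of \eqref{eq:cocycle} over $K$.

In case (E), the matrix $C(t)=G(t+\omega_2)G(t)^{-1}$ has entries in $\mathcal O$. By Lemma~\ref{lem:const}, replacing $G$ by a suitable $YG$ makes $C$ constant. For this $G$, equation \eqref{eq:D} gives
\[
D(t+m\omega_1+n\omega_2)=C^nD(t)C^{-n},\qquad m,n\in\Z.
\]
As $C$ is unipotent, the entries of $C^{\pm n}$ are polynomials in $n$. Thus $D$ is entire and of polynomial growth, hence a polynomial. Being $\omega_1$-periodic, it is constant, and it then commutes with $C$. It follows that $G(t)^{-1}D^{-\alpha}G(t+\alpha)$ has both periods $\omega_1$ and $\omega_2$ in $t$. Its entries lie in $K$, and Lemma~\ref{lem:dress}(1) completes the proof.
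\end{proof}

\subsection{The torsion case}
We return to matrices indexed by all of $\Z^d$.

\begin{proof}[Proof of Theorem~\ref{thm:main} in the torsion case]
Assume (b). Choose $\alpha_1,\alpha_2,\ldots\in H$, distinct modulo $\Omega$, and corresponding solutions $B^{(j)}$ of \eqref{eq:comm}. Since $N$ is a period,
\[
A_N(t)B^{(j)}(t)=B^{(j)}(t)A_N(t+\alpha_j).
\]
Choose a point $t_0$ that is not a pole of any of the countably many functions in these equations, and put $M=A_N(t_0)$. Regard
\begin{equation}\label{eq:conj}
MY=YA_N(t)
\end{equation}
as a system of linear equations over $K$ for the off-diagonal entries of a unitriangular matrix $Y$. Each equation involves finitely many unknowns. If there were no solution over $K$, some finite $K$-linear combination of the equations would read $0=1$. The multipliers have finitely many poles modulo $\Omega$, so we could evaluate this combination at some $t_0+\alpha_j$. But at that point the system has the solution $B^{(j)}(t_0)$, a contradiction. So \eqref{eq:conj} has a solution $Y\in U(K)$, which proves (c).

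Now assume \eqref{eq:conj} with $Y\in U(K)$ and $M$ constant. Put $D=M^{-1/N}$ and
\[
G_j(t)=D^jY(t-j)A_j(t-j).
\]
Then $DG_j(t)A(t)=G_{j+1}(t+1)$, and $G_N=G_0$ by \eqref{eq:conj}. The average $G=\frac1N(G_0+\dots+G_{N-1})$ lies in $U(K)$ and satisfies $G(t+1)=DG(t)A(t)$. Lemma~\ref{lem:dress}(1) gives (a).
\end{proof}

\begin{remark}\label{rem:alg}
Allowing algebraic coefficients produces no new exponents. The meromorphic functions algebraic over $K$ form a translation invariant field. The normalized trace from this field to $K$ is $K$-linear, fixes $1$ and commutes with translations. Applied entrywise to a solution of \eqref{eq:comm}, it gives a solution in $U(K)$.
\end{remark}

\section{Symmetric functions and other examples}

In this section $d=1$ and we are in the non-torsion case. We write $f_s(t)=A_{s,s+1}(t)=F_1(s,t-s)$.

\subsection{Elementary symmetric functions}
The weights $w(s,t)=a_{s+t}/a_{s+t-1}$ lead to the elementary symmetric functions $e_k$; see \cite{KSY,S1}. If $a_j=a(j)$, they correspond to the step weights $F_1(s,t)=a(s+t+1)$.

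\begin{corollary}\label{cor:sym}
Let $a\in K^\times$ and $F_1(s,t)=a(s+t+1)$. There is a Newton family over $K$ if and only if $a$ has no poles in $\C$. If the poles of $a$ occupy exactly one class modulo $\Lambda$, then $H=\Lambda$.
\end{corollary}

\begin{proof}
The $(0,m)$ entry of \eqref{eq:long} is $e_m(a(t-J+1),\dots,a(t+J'))$. Suppose that exactly $m\ge1$ of its arguments have a pole at $c$. Their product has a pole of higher order than every other term of $e_m$. So on a large box the singular classes are exactly the classes of the poles of $a$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:sing}.
\end{proof}

For $a(t)=1/(t-\frac12)$ we get $H=\Z$. Hence for no $\alpha\notin\Z$ is there a general expansion of $(x+y)^\alpha$ whose coefficients are Laurent polynomials in the weights, as they are in Theorem~\ref{thm:ksy}. For this $a$ the powers still exist by Theorem~\ref{thm:newton}, but by Remark~\ref{rem:alg} every non-integer power has a coefficient transcendental over $\C(t)$.

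\subsection{Every finite index occurs}
The second alternative in Theorem~\ref{thm:main} cannot be sharpened to $H=\Lambda$.

\begin{proposition}
For every $m\ge1$ there are step weights over $\C(t)$ with $H=\frac1m\Z$.
\end{proposition}

\begin{proof}
Let $A^0$ be the bidiagonal unitriangular matrix with $A^0_{0,1}=0$ and with polynomials $A^0_{s,s+1}=f_s$ for $s\ne0$. Let $G$ be the polynomial solution of $G(t+1)=G(t)A^0(t)$ with $G(0)=\one$. The entry $G_{s,s'}$ vanishes if $s\le0<s'$. Otherwise it depends only on $f_s,\dots,f_{s'-1}$ and is linear in each. We can therefore choose nonzero $f_1,f_2,\dots$ and $f_{-1},f_{-2},\dots$ in turn so that $G(j/m)=\one$ for $0\le j<2m$, since each choice is subject to finitely many homogeneous linear conditions.

Put $f_0=\sum_{j=0}^{m-1}(t-j/m)^{-1}$ and $A=A^0+f_0E$, where $E$ is the matrix unit in position $(0,1)$. Then
\[
G(t)A(t)G(t+1)^{-1}=\one+f_0G(t)EG(t+1)^{-1}=\one+f_0E+Q,
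\]
where $Q$ is polynomial and supported on the block $s\le0<s'$. Write $Q(t)=Y(t+1)-Y(t)$ with $Y$ of the same kind. Matrices supported on this block have product zero, so replacing $G$ by $(\one+Y)G$ removes $Q$. Thus $L$ is conjugate to the series of degree $1$ with matrix $\one+f_0E$. That series is the $m$th power of the series of degree $1/m$ with matrix $\one+(t-\frac{m-1}m)^{-1}E$. Hence $1/m\in H$. On a box containing $0$ and $1$, the singular classes are the $m$ classes of the poles of $f_0$. Lemma~\ref{lem:sing}(1) gives $H=\frac1m\Z$.
\end{proof}

\subsection{Bethe equations}
For the simplest pattern of poles, the criterion becomes a local condition on three neighbouring weights.

\begin{corollary}\label{cor:bethe}
Suppose that each class modulo $\Lambda$ contains poles of at most one $f_s$, and that these, if present, are two simple poles $c-1$ and $c$ modulo $\Omega$. Then there is a Newton family over $K$ if and only if, for every such pair,
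\[
\Res_{c-1}f_s+\Res_cf_s=0\qquad\text{and}\qquad f_{s-1}(c-1)=f_{s+1}(c)=0.
\]
\end{corollary}

\begin{proof}
The class of $c$ is nonsingular on all boxes if and only if $A(t-1)A(t)$ is regular at $c$. The off-diagonal entries of this matrix are $f_j(t-1)+f_j(t)$ and $f_j(t-1)f_{j+1}(t)$, $j\in\Z$.
\end{proof}

If $f_s(t)=\tau_{s-1}(t)\tau_{s+1}(t+1)/(\tau_s(t)\tau_s(t+1))$ and the zeros of the $\tau_s$ are in general position, the vanishing conditions hold automatically. The residue condition at a zero $c$ of $\tau_s$ becomes
\[
\frac{\tau_{s-1}(c)\,\tau_s(c-1)\,\tau_{s+1}(c+1)}{\tau_{s-1}(c-1)\,\tau_s(c+1)\,\tau_{s+1}(c)}=-1.
\]
For polynomials $\tau_s$ these are the XXX Bethe ansatz equations. Their connection with difference operators is studied in \cite{KV,MV}.

\section{Elliptic-commuting variables}

\subsection{Elliptic weights}
Let $0<|p|<1$ and $q\in\C^\times$. Fix a nonzero value of $\log q$, and use it to define $q^\alpha$. We write
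\[
\theta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad (z)_m=\prod_{j=0}^{m-1}\theta(zq^j),
\]
and several arguments stand for a product. Recall that $\theta(pz)=\theta(1/z)=-\theta(z)/z$. Put
\[
V(a,b;u)=u\,\frac{\theta(aqu^2,bq,bq^2,a/b,a/bq)}{\theta(aq,bqu,bq^2u,au/b,au/bq)}.
\]
This function is unchanged when any one of $a,b,u$ is multiplied by $p$, and
\begin{equation}\label{eq:V}
V(a,b;uv)=V(a,b;u)V(au^2,bu;v),\qquad V(a,b;q)V(b,a;q)=1.
\end{equation}

Let $\E$ be the field of meromorphic functions of $a_1,\dots,a_r\in\C^\times$ that are invariant under each substitution $a_i\mapsto pa_i$. Let $\sigma_i$ multiply $a_i$ by $q$ and every other $a_j$ by $q^2$. Schlosser's algebra \cite{S2}, with the variables inverted, is given by
\begin{equation}\label{eq:ellrel}
x_if=\sigma_i(f)x_i\quad(f\in\E),\qquad x_jx_i=V(a_i,a_j;q)x_ix_j\quad(i\ne j).
\end{equation}
It is a weight algebra over $\E$, since the relations are satisfied by the formal difference operators $x_i=\theta(a_iq)\prod_{l\ne i}\theta(a_l/a_i)^{-1}\sigma_i$. The relations are invariant under simultaneous permutations of the $x_i$ and the $a_i$. For $r=2$ this is the elliptic algebra of \cite{KSY}.

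\begin{proposition}[{\cite[(2.9) and Section~4]{S2}}]\label{prop:schl}
Suppose that $q^j\notin p^\Z$ for all $j\ge1$. Let $k\in\N_0^r$, $n=|k|$ and $\kappa_i=k_1+\dots+k_{i-1}$. Then
\begin{equation}\label{eq:schl}
[x^k]L^n=(q)_n\prod_{i=1}^r\frac{(a_iq^{1+n-k_i})_{k_i}}{(q,a_iq^{1+2\kappa_i})_{k_i}}\prod_{1\le i<j\le r}\frac{(a_iq^{1-k_i}/a_j)_{k_j}}{(a_iq/a_j)_{k_j}}.
\end{equation}
\end{proposition}

We next adjoin the powers of $y=x_r$. Write $b=a_r$. On the subalgebra generated by $\E$ and $x_1^{\pm1},\dots,x_d^{\pm1}$ define, for $u\in\C^\times$,
\[
\psi_u(f)=f(a_1u^2,\dots,a_du^2,bu),\qquad\psi_u(x_i)=V(a_i,b;u)x_i.
\]
This clearly respects the first relation in \eqref{eq:ellrel}. It respects the second because
\[
\frac{V(a_iu^2,a_ju^2;q)}{V(a_i,a_j;q)}=\frac{V(a_iq^2,bq^2;u)\,V(a_j,b;u)}{V(a_i,b;u)\,V(a_jq^2,bq^2;u)};
\]
both sides equal $\chi(a_i)/\chi(a_j)$, where $\chi(a)=\theta(aq^3u^2,aq)/\theta(aqu^2,aq^3)$. By \eqref{eq:V} we have $\psi_u\psi_v=\psi_{uv}$. Moreover $\psi_1=\psi_p$ is the identity, and $\psi_q$ is conjugation by $y$. Adjoining symbols $y^\alpha$ that act by $\psi_{q^\alpha}$ therefore gives an extended weight algebra containing \eqref{eq:ellrel}.

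\subsection{The elliptic multinomial theorem}
For $k\in\N_0^d$ and $m=|k|$ put
\begin{align*}
C_k(u)={}&\frac{(uq^{1-m},bq^{1+m})_m}{(buq)_m}\prod_{i=1}^d\frac{(a_iuq^{1-k_i},a_iq^{1-k_i}/b)_{k_i}}{(q,a_iq^{1+2\kappa_i},a_iuq^{1-m-k_i}/b)_{k_i}}\\
&\times\prod_{1\le i<j\le d}\frac{(a_iq^{1-k_i}/a_j)_{k_j}}{(a_iq/a_j)_{k_j}}.
\end{align*}

\begin{theorem}\label{thm:ell}
\begin{enumerate}
\item If $q^j\notin p^\Z$ for all $j\ge1$, then
\[
(x_1+\dots+x_d+y)^\alpha=\sum_{k\in\N_0^d}C_k(q^\alpha)x^ky^{\alpha-|k|},\qquad\alpha\in\C,
\]
is a Newton family with coefficients in $\E$.
\item Otherwise, let $N\ge1$ be minimal with $q^N\in p^\Z$. Then $L^N=x_1^N+\dots+x_r^N$, and $\alpha$ is admissible if and only if $q^\alpha\in q^\Z p^\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Denote the series on the right by $P_\alpha$. In \eqref{eq:schl} put $k_r=n-m$, and use $(q)_n/(q)_{n-m}=(q^{n+1-m})_m$ together with
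\[
\frac{(bq^{1+m})_{n-m}}{(bq^{1+2m})_{n-m}}=\frac{(bq^{1+m})_m}{(bq^{1+n})_m},\qquad
\frac{(a_iq^{1-k_i}/b)_{n-m}}{(a_iq/b)_{n-m}}=\frac{(a_iq^{1-k_i}/b)_{k_i}}{(a_iq^{1+n-m-k_i}/b)_{k_i}}.
\]
This turns \eqref{eq:schl} into $C_k(q^n)$. For $m>n\ge0$, the factor $(q^{n+1-m})_m$ of $C_k(q^n)$ vanishes. Hence $P_n=L^n$ for $n\in\N_0$.

The numerator and the denominator of $C_k(u)$ each contain $2m$ theta functions involving $u$, and the products of their arguments agree. So $C_k(pu)=C_k(u)$. A meromorphic function on $\C^\times/p^\Z$ that vanishes at all $q^n$, $n\in\N_0$, is zero, because these points are distinct. Since $C_k(q^n)\in\E$ for these $n$, it follows that $C_k(u)\in\E$ for every $u$.

Consider a coefficient of $P_\alpha P_\beta-P_{\alpha+\beta}$. It is a meromorphic function of $a_1,\dots,a_r$, $u=q^\alpha$ and $v=q^\beta$. As $\psi_{pu}=\psi_u$, it is invariant under $u\mapsto pu$ and under $v\mapsto pv$. It vanishes for $u,v\in q^{\N_0}$. For generic $a_1,\dots,a_r$, the same principle, applied first in $u$ and then in $v$, shows that it is zero.

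(2) Let $k\in\N_0^r$ with $|k|=N$. If $k=N\eps_i$, then $[x^k]L^N=1$. Otherwise all $k_i<N$. The denominator in \eqref{eq:schl} is then nonzero, so the formula remains valid by continuity in $q$, and it vanishes because $(q)_N=0$. This gives the formula for $L^N$.

If $q^\gamma\in p^\Z$, then $y^\gamma$ is central. Hence if $q^\alpha\in q^np^\Z$, the series $L^ny^{\alpha-n}$ commutes with $L$. Conversely, suppose that a monic series of degree $\alpha$ commutes with $L$. It then commutes with $L^N-y^N=x_1^N+\dots+x_d^N$. Comparing the lowest terms gives $y^\alpha x_1^N=x_1^Ny^\alpha$, that is,
\[
\prod_{j=0}^{N-1}V(a_1q^j,bq^{2j};q^\alpha)=1.
\]
The numerator vanishes at $b=q^{-1}$ for all $a_1$. The only factors of the denominator that can do so have the form $\theta(bq^{l}q^\alpha)$ with $l\in\Z$. Therefore $q^\alpha\in q^\Z p^\Z$.
\end{proof}

By the symmetry of \eqref{eq:ellrel}, part (1) evaluates in closed form all the lattice path counts of Theorem~\ref{thm:int} for these weights. In the torsion case they are given by the following elliptic multinomial version of the $q$-Lucas theorem of \cite{FS}.

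\begin{corollary}
In the setting of Theorem~\ref{thm:ell}\textup{(2)}, write $k\in\Z^r$ as $k=Nk'+k''$ with $0\le k_i''<N$. If $|k''|<N$, then
\[
\wB{|k|}k=\binom{|k'|}{k'}\wB{|k''|}{k''},
\]
where the first factor is the coefficient of Theorem~\ref{thm:int} with all weights equal to $1$. If $|k''|\ge N$, the left-hand side is zero.
\end{corollary}

\begin{proof}
Since $y^N$ is central, by symmetry all $x_i^N$ are central in the algebra \eqref{eq:ellrel}. Write $|k|=Nn'+n''$ with $0\le n''<N$, and compare coefficients in $L^{|k|}=(x_1^N+\dots+x_r^N)^{n'}L^{n''}$.
\end{proof}

\begin{example}
Theorem~\ref{thm:main} also produces other elliptic weights with a Newton family. Let $d=1$, let $p,q,v$ be multiplicatively independent, and put $\Omega=\{t:q^t\in p^\Z\}$ and
\[
f_s(t)=\frac{\theta(q^tv^{s-1},q^{t+1}v^{s+1})}{\theta(q^tv^s,q^{t+1}v^s)}.
\]
Modulo $\Omega$, this elliptic function has just two poles $c-1$ and $c$, where $q^cv^s=1$, so its residues are opposite. Also $f_{s-1}(c-1)=f_{s+1}(c)=0$. By Corollary~\ref{cor:bethe}, the power $(x+y)^\alpha$ has coefficients elliptic in $t$ for every $\alpha\in\C$.
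\end{example}

\begin{thebibliography}{99}

\bibitem{AB} C. E. Arreche and M. W. Babbitt, \emph{Panorbital residues and elliptic summability}, arXiv:2508.18247.

\bibitem{FS} S. Formichella and A. Straub, \emph{Gaussian binomial coefficients with negative arguments}, Ann. Comb. \textbf{23} (2019), 725--748.

\bibitem{vH} M. van Hoeij, \emph{Finite singularities and hypergeometric solutions of linear recurrence equations}, J. Pure Appl. Algebra \textbf{139} (1999), 109--131.

\bibitem{KV} I. Krichever and A. Varchenko, \emph{Incarnations of XXX $\widehat{\mathfrak{sl}}_N$ Bethe ansatz equations and integrable hierarchies}, arXiv:1907.12198.

\bibitem{KSY} J. K\"ustner, M. J. Schlosser and M. Yoo, \emph{Lattice paths and negatively indexed weight-dependent binomial coefficients}, arXiv:2204.05505.

\bibitem{L} D. Loeb, \emph{Sets with a negative number of elements}, Adv. Math. \textbf{91} (1992), 64--74.

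\bibitem{MV} E. Mukhin and A. Varchenko, \emph{Solutions to the XXX type Bethe ansatz equations and flag varieties}, Cent. Eur. J. Math. \textbf{1} (2003), 238--271.

\bibitem{MS} M. M\"uller and D. Schleicher, \emph{Fractional sums and Euler-like identities}, Ramanujan J. \textbf{21} (2010), 123--143.

\bibitem{N} N. E. N\"orlund, \emph{Vorlesungen \"uber Differenzenrechnung}, Springer, Berlin, 1924.

\bibitem{Ra} E. M. Rains, \emph{Multivariate quadratic transformations and the interpolation kernel}, SIGMA \textbf{14} (2018), 019; arXiv:1408.0305.

\bibitem{Ro} H. Rosengren, \emph{Elliptic hypergeometric series on root systems}, Adv. Math. \textbf{181} (2004), 417--447.

\bibitem{SS} R. Sch\"afke and M. F. Singer, \emph{Consistent systems of linear differential and difference equations}, J. Eur. Math. Soc. \textbf{21} (2019), 2751--2792.

\bibitem{S1} M. J. Schlosser, \emph{A noncommutative weight-dependent generalization of the binomial theorem}, S\'em. Lothar. Combin. \textbf{81} (2020), Art. B81j; arXiv:1106.2112.

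\bibitem{S2} M. J. Schlosser, \emph{An algebra of elliptic commuting variables and an elliptic extension of the multinomial theorem}, SIGMA \textbf{21} (2025), 052; arXiv:2307.12921.

\bibitem{UT} K. Ueno and K. Takasaki, \emph{Toda lattice hierarchy}, Adv. Stud. Pure Math. \textbf{4} (1984), 1--95.

\end{thebibliography}

\end{document}
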